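\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{opquestion}{Open question}

\DeclareMathOperator{\tw}{\mathsf{tw}}
\DeclareMathOperator{\tbw}{\mathsf{tbw}}
\DeclareMathOperator{\td}{\mathsf{td}}
\DeclareMathOperator{\ntd}{\mathsf{ntd}}

\title{A short proof of the structure theorem for graphs\\ forbidding a fan as a topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacob, Lochet and Paul proved a structure theorem for graphs with no subdivision of a large
fan, and deduced that walls and fans are the only obstructions to bounded treebandwidth. We
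give a short proof of both results. The decomposition is built in one top-down pass: choose
a vertex that helps to discard the oldest vertex of the current adhesion, then take a
smallest bag that keeps the next adhesions small. The resulting bounds are polynomial.

The same rule of serving the oldest vertex simplifies their linear-time algorithm. It also
yields an FPT algorithm that finds a tree-layout of bandwidth $O(k^2)$ in a graph of
treebandwidth $k$, which answers one of their questions.
\end{abstract}

\section{Introduction}

The bandwidth of a graph measures how short its edges can be made when its vertices are
placed along a line. One may ask the same with a rooted tree in place of the line. A
\emph{tree-layout} of $G$ is a rooted tree on $V(G)$ in which every edge of $G$ joins a
vertex to one of its ancestors. Its \emph{bandwidth} is the largest distance in the tree
between the ends of an edge of $G$, and the least possible value is the
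\emph{treebandwidth} $\tbw(G)$.

Jacob, Lochet and Paul~\cite{JLP} determined when this parameter is bounded. To do so, they
described the graphs with no subdivision of the \emph{fan} $F_k$, which consists of a
$k$-vertex path and a vertex adjacent to all of it. Their argument takes a lean tree
decomposition, normalises it, proves by induction on adhesion sizes that no neighbourhood
is scattered along a path of the tree, and finally folds the tree. This suggests the
following question.

\begin{question}
Can the final decomposition be built directly, with no initial decomposition to analyse and
repair?
\end{question}

\paragraph*{Main contributions}

We show that it can, and give new proofs of the following three theorems.

\begin{theorem}[\cite{JLP}]\label{thm:obs}
A class of graphs has bounded treebandwidth if and only if there are a wall and a fan such
that no graph in the class contains either of them as a topological minor.
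\end{theorem}

An \emph{$(a,b,c)$-decomposition} is a tree decomposition in which all adhesions have size
at most $a$, all torsos have maximum degree at most $b$, and each vertex occupies a subtree
of diameter at most $c$.

\begin{theorem}[\cite{JLP}]\label{thm:main}
For every $k$ there are $a,b,c$ such that every graph excluding $F_k$ as a topological
minor has an $(a,b,c)$-decomposition, and one can be found in time $f(k)\cdot n$.
Conversely, for all $a,b,c$ there is $k'$ such that every graph with an
$(a,b,c)$-decomposition excludes $F_{k'}$ as a topological minor.
\end{theorem}

\begin{theorem}[\cite{JLP}]\label{thm:approx}
Given $G$ and $k$, one can in time $f(k)\cdot n$ either find a tree-layout of bandwidth at
most $g(k)$ or conclude that $\tbw(G)>k$.
\end{theorem}

Here is the idea. If there is no large fan, then for each vertex $v$ a bounded number of
well-chosen deletions separates the part still to be decomposed from all neighbours of $v$.
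We make these deletions for one vertex of the adhesion at a time, oldest first. Adhesions
are small, so no vertex waits long, and this bounds $c$. Each bag is a smallest set that
contains the current adhesion and the chosen vertex and keeps the next adhesions small.
Minimality makes the bag hard to separate, and this bounds $b$.

For the existence statement in Theorem~\ref{thm:main} and for its converse, the only result
we quote is Menger's theorem. We obtain $a=O(k^2)$ and $b,c=O(k^4)$, as well as
$\tbw(G)\le 8(k-1)^2(\tw(G)+1)$. The bound on $c$ in~\cite{JLP} is superpolynomial. As
in~\cite{JLP}, walls enter only through the grid theorem, and the linear running time uses
an algorithm of Korhonen. The decomposition that we compute in linear time has
$c=k^{O(k^2)}$.

\paragraph*{Related literature}

\subparagraph{Rooted paths.}
The treedepth of a vertex subset was introduced by Hodor, La, Micek and
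Rambaud~\cite{HLMR}, and its use for subdivided fans comes from~\cite{JLP}.
Lemma~\ref{lem:fan} is a slightly weaker form of a bound in~\cite{HLMR}; we include a short
proof, which also rests on Menger's theorem. Claus, Hodor, Joret and Morin~\cite{CHJM}
showed that its bound $(k-1)^2$ can be replaced by $2k-2$. With their result our proofs give
$a=O(k)$, $b,c=O(k^2)$ and $\tbw(G)\le16(k-1)(\tw(G)+1)$. Lemma~\ref{lem:model} extends a
lemma of~\cite{JLP} from paths to trees, by the same induction.

\subparagraph{Top-down decompositions.}
Recursing on a component with a small boundary is the method of Robertson and
Seymour~\cite{GM13}. Adding neighbours of boundary vertices during the recursion gives
tree-partitions~\cite{DO} and, as Wood~\cite{Wood} showed, decompositions in which a vertex
of small degree lies in few bags. Bodlaender, Groenland, Norin and Rahman~\cite{BGNR} let
the boundary vertices take turns to receive a neighbour, which is the closest precedent
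for our queue. We measure progress by treedepth instead of degree.

\subparagraph{Unbreakable bags.}
Unbreakable decompositions are due to Cygan, Lokshtanov, Pilipczuk, Pilipczuk and
Saurabh~\cite{CLPPS}. The exchange in Lemma~\ref{lem:bag} is the carving operation of
Anand, Lee, Li, Long and Saranurak~\cite{ALLLS}, with an uncrossing in the style of
Bellenbaum and Diestel~\cite{BD}. Applying it to a smallest bag removes the need to treat
breakable and unbreakable boundaries separately.

\subparagraph{Folding.}
Our linear-time algorithm keeps three ideas of~\cite{JLP}: starting from Korhonen's
decomposition, marking the nodes where a neighbourhood appears or branches, and recursing on
subtrees with two boundary edges. Their analysis of lean decompositions is replaced by
Lemma~\ref{lem:marks}, which needs no leanness, and their merging of auxiliary trees is
replaced by the queue.

\paragraph*{Organisation of the paper}

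Section~\ref{sec:prelim} relates fans to treedepth. Section~\ref{sec:easy} introduces the
queue and proves Theorem~\ref{thm:obs}. Section~\ref{sec:structure} proves
Theorem~\ref{thm:main} except for the running time, which is the subject of
Section~\ref{sec:implem}. Section~\ref{sec:coro} derives the approximation algorithms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

Graphs are finite and simple, and $G$ has $n$ vertices and $m$ edges. We identify a vertex
set $C$ with the subgraph it induces, and write $N(C)$ for the set of vertices outside $C$
with a neighbour in $C$. A \emph{separation} is a pair $(L,R)$ of \emph{sides} with
$L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. Its \emph{order} is
$|L\cap R|$.

When excluding $F_k$ we assume $k\ge2$. In all constructions we assume that $G$ is
connected and has an edge, since decompositions or layouts of the components can be joined
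at no cost.

In a rooted tree $T$, a \emph{branch} is a root-to-leaf path, and $T_t$ is the subtree
formed by $t$ and its descendants.

\subsection{Tree decompositions}\label{sec:treedec}

A \emph{tree decomposition} $(T,\beta)$ gives each node $t$ of a tree a \emph{bag}
$\beta(t)\subseteq V(G)$, so that each vertex occupies a nonempty subtree and adjacent
vertices share a bag. The \emph{adhesion} of an edge $st$ of $T$ is
$\beta(s)\cap\beta(t)$. The \emph{torso} at $t$ is obtained from $G[\beta(t)]$ by making
each adhesion at $t$ a clique. The \emph{width} is the largest bag size minus one, and
$\tw(G)$ is the least possible width.

A rooted tree decomposition with a nonempty root bag has an \emph{associated tree-layout}.
Each node contributes a path on the vertices whose highest bag is at that node, and this
path hangs from the last vertex contributed by its ancestors. If $uv$ is an edge with $v$
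above $u$, then the layout path from $v$ to $u$ is contributed by nodes that lie on one
branch and whose bags contain $v$.

We build decompositions as follows. Each node $t$ of a rooted tree has a connected set
$C_t$, which is $V(G)$ at the root. We choose a nonempty set $X_t\subseteq C_t$, and create
one child $s$ for each component $C_s$ of $C_t\setminus X_t$. The sets $X_t$ partition
$V(G)$; let $t(v)$ be the node with $v\in X_{t(v)}$. Put
\[\beta(t)=X_t\cup N(C_t).\]
Since $N(C_s)\subseteq\beta(t)$ for each child $s$ of $t$, the vertex $v$ occupies a subtree
whose highest node is $t(v)$. For an edge $uv$, the nodes $t(u)$ and $t(v)$ lie on one
branch, and the bag of the lower one contains both $u$ and $v$. Thus $(T,\beta)$ is a tree
decomposition, and the adhesion above $t$ is $N(C_t)$. Decompositions of this form are
called \emph{compact}.

\subsection{Neighbourhood treedepth}

For a vertex $v$ and a set $C\subseteq V(G)-v$, define
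\[
\td_v(C)=\begin{cases}
0&\text{if } C\cap N(v)=\varnothing,\\
1+\min_{x\in C}\td_v(C-x)&\text{if $C$ is connected and meets $N(v)$},\\
\max\{\td_v(K):K\text{ a component of }C\}&\text{otherwise.}
\end{cases}
\]
The \emph{neighbourhood treedepth} of $G$ is $\ntd(G)=\max_v\td_v(V(G)-v)$; this differs by
at most one from the definition in~\cite{JLP}. Induction on $|C|$ gives, for every set $Z$,
\[\td_v(C\setminus Z)\le\td_v(C)\le|Z|+\td_v(C\setminus Z).\]
If $C$ is connected and $v\in N(C)$, a vertex $x$ attaining the minimum above is a
\emph{$v$-pivot} of $C$. Then $\td_v(C')<\td_v(C)$ for every $C'\subseteq C-x$.

A \emph{$v$-model} of a tree $Q$ in $C$ consists of disjoint connected subsets of $C$, one
for each node of $Q$, such that each set meets $N(v)$ and the sets of adjacent nodes are
joined by an edge.

\begin{lemma}\label{lem:fan}
If $G$ excludes $F_k$ as a topological minor, then $\ntd(G)\le(k-1)^2$.
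\end{lemma}

\begin{proof}
Fix $v$. In $G-v$, no path $P$ is joined to $N(v)$ by $k$ disjoint (possibly trivial) paths,
since these would give a subdivision of $F_k$ with centre $v$. Hence the $k$-node path has
no $v$-model: we could route $P$ through its sets and join $P$ to $N(v)$ inside each of them.
It therefore suffices to prove the following by induction on $j$.
\begin{quote}
Let $C\subseteq V(G)-v$ be connected and let $r\in C$. If no $v$-model in $C$ of the
$(j+1)$-node path has $r$ in its first set, then $\td_v(C)\le j(k-1)$.
\end{quote}
We may assume that $C$ contains a path $P$ from $r$ to $N(v)$, so $j\ge1$. By Menger's
theorem, a set $Z$ of at most $k-1$ vertices meets all $P$--$N(v)$ paths in $C$. A component
$K$ of $C\setminus Z$ that meets $N(v)$ avoids $P$, so it lies in a component $C'$ of
$C\setminus P$. Choose $r'\in C'$ with a neighbour in $P$. Any model of a path in $C'$ with
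$r'$ in its first set can be extended by putting $P$ in front. So induction applies to $C'$
and $r'$, and $\td_v(K)\le\td_v(C')\le(j-1)(k-1)$. Adding $|Z|$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:model}
Let $\Delta\ge2$. If a tree $Q$ of maximum degree at most $\Delta$ has a $v$-model in $C$,
then $|V(Q)|<\Delta^{\td_v(C)}$. In particular, $G$ excludes $F_{2^{\ntd(G)}}$ as a
topological minor.
\end{lemma}

\begin{proof}
We may assume that $C$ is the union of the sets of the model, so $C$ is connected and
$d=\td_v(C)\ge1$. Take a $v$-pivot $x$ of $C$, and delete the node of $Q$ whose set contains
$x$. At most $\Delta$ trees remain, each with a $v$-model in $C-x$. By induction,
$|V(Q)|\le1+\Delta(\Delta^{d-1}-1)<\Delta^d$. For the last statement, a subdivision of $F_k$
with centre $v$ contains a $v$-model of the $k$-node path.
\end{proof}

\section{Using a queue for the easy case of bounded treewidth}\label{sec:easy}

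\subsection{Serving the oldest vertex}

Suppose that each node $t$ of a rooted tree carries a set $A_t$ of at most $a$ vertices, and
that on every branch the sets containing a given vertex are consecutive. The \emph{oldest}
vertex of $A_t$ is the one that appears first on the path from the root to $t$, with ties
broken by a fixed order on $V(G)$. It remains the oldest for as long as it is present.

\begin{observation}\label{obs:queue}
If no vertex is the oldest at more than $d$ nodes of a branch, then no vertex belongs to
$A_t$ for more than $ad$ nodes $t$ of that branch.
\end{observation}

\begin{proof}
Let $t$ be the first node with $v\in A_t$. As long as $v$ is present, the oldest vertex
appeared no later than $t$, so it is one of the at most $a$ vertices of $A_t$.
\end{proof}

In a compact decomposition we take $A_t=N(C_t)$. For a non-root node $t$, let $x_t$ be a
$v$-pivot of $C_t$, where $v$ is the oldest vertex of $N(C_t)$. At the root, let $x_t$ be
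any vertex. Note that $x_t$ can be selected before $X_t$ is chosen. The decomposition is
\emph{fair} if $x_t\in X_t$ for every $t$.

\begin{lemma}\label{lem:fair}
In a fair decomposition with adhesions of size at most $a$, every node whose bag contains
$v$ is at distance at most $a\cdot\ntd(G)$ from $t(v)$.
\end{lemma}

\begin{proof}
Follow a branch. While $v\in N(C_t)$, the value $\td_v(C_t)$ lies between $1$ and $\ntd(G)$.
It never increases, and it drops after each node at which $v$ is the oldest. So
Observation~\ref{obs:queue} applies with $d=\ntd(G)$.
\end{proof}

\subsection{Treebandwidth}

We use the standard fact that, for any tree decomposition of $G$ and any $S\subseteq V(G)$,
there is a bag $Z$ such that each component of $G-Z$ contains at most half of $S$.

\begin{theorem}\label{thm:tbw}
Every graph $G$ satisfies
\[\max\{\tw(G),\ntd(G)/2\}\le\tbw(G)\le8(\tw(G)+1)\ntd(G).\]
\end{theorem}

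\begin{proof}
For the lower bound, take a tree-layout of bandwidth $\ell$. The bags formed by a vertex and
its $\ell$ nearest proper ancestors (or all of them, if there are fewer) show that
$\tw(G)\le\ell$. Now delete the bag of a vertex $v$. Each remaining component that meets
$N(v)$ lies in the subtree of a child of $v$. Such a subtree has $\td_v\le\ell$, as we can
delete its root and recurse, and only its first $\ell$ levels meet $N(v)$. Hence
$\ntd(G)\le2\ell$.

For the upper bound, let $p=\tw(G)+1$ and $d=\ntd(G)\ge1$. We build a fair decomposition
with adhesions of size at most $4p$.
\begin{itemize}
\item If $|N(C_t)|<4p$, let $X_t=\{x_t\}$. Each child $s$ has $|N(C_s)|\le|N(C_t)|+1$.
\item If $|N(C_t)|=4p$, call $t$ \emph{heavy} and put $S=N(C_t)\cup\{x_t\}$. Take a set $Z$
of size at most $p$ such that each component of $G-Z$ contains at most $2p$ vertices of $S$,
and let $X_t=\{x_t\}\cup(Z\cap C_t)$. For each child $s$, the set $C_s$ lies in a component
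$K$ of $G-Z$, so $N(C_s)\subseteq Z\cup(S\cap K)$ and $|N(C_s)|\le3p$.
\end{itemize}
Heavy nodes on a branch are thus at distance at least $p+1$ from each other. By
Lemma~\ref{lem:fair}, in the associated tree-layout the path between the ends of an edge is
contributed by at most $4pd+1\le4d(p+1)$ consecutive nodes. At most $4d$ of them are heavy.
A heavy node contributes at most $p+1$ vertices and any other node contributes one, so the
path has at most $8pd+1$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
By the grid theorem~\cite{GM5}, a class has bounded treewidth if and only if it excludes
some wall as a topological minor. By Lemmas~\ref{lem:fan} and~\ref{lem:model}, it has bounded
neighbourhood treedepth if and only if it excludes some fan. Apply Theorem~\ref{thm:tbw}.
\end{proof}

\section{Structure theorem}\label{sec:structure}

Without a bound on the treewidth, only the choice of $X_t$ has to change. Call a set $B$
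\emph{$p$-unbreakable} if every separation of order at most $p$ has a side containing at
most $2p$ vertices of $B$. This property passes to subsets of $B$, and from a subgraph to
the whole graph.

\subsection{Choosing a bag}

\begin{lemma}\label{lem:bag}
Let $S$ be a set of at most $2p+1$ vertices of a graph $H$. Let $B\supseteq S$ be a smallest
set such that $|N(K)|\le2p$ for every component $K$ of $H-B$. Then $B$ is $p$-unbreakable
in~$H$.
\end{lemma}

Such a set $B$ exists, because $V(H)$ is a candidate.

\begin{proof}
Suppose that a separation $(L_0,R_0)$ of order at most $p$ has more than $2p$ vertices of
$B$ on each side. The sets $S\setminus L_0$ and $S\setminus R_0$ are disjoint, so by symmetry
$|S\setminus R_0|\le p$. Choose a separation $(L,R)$ of least order subject to
\begin{equation}\label{eq:sep}
S\subseteq R\qquad\text{and}\qquad|L\cap B|>2p,
\end{equation}
and let $Z=L\cap R$. Since $(L_0,R_0\cup S)$ satisfies~\eqref{eq:sep}, we have $|Z|\le2p$. So
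the set $B'=(B\setminus L)\cup Z$ contains $S$ and is smaller than $B$. We reach a
contradiction by showing that $|N(K')|\le2p$ for every component $K'$ of $H-B'$.

If $K'\subseteq L\setminus R$, then $N(K')\subseteq Z$. Otherwise $K'\subseteq R\setminus L$,
so $K'$ lies in a component $K$ of $H-B$, and
\[N(K')\subseteq(N(K)\cap R)\cup(K\cap Z).\]
The separation $(L\setminus K,\,R\cup K\cup N(K))$ also satisfies~\eqref{eq:sep}, and its
order is $|Z\setminus K|+|N(K)\setminus R|$. By minimality, $|K\cap Z|\le|N(K)\setminus R|$.
Hence $|N(K')|\le|N(K)|\le2p$.
\end{proof}

\subsection{Excluding a fan}

\begin{lemma}\label{lem:degree}
Let $p>\ntd(G)\ge1$. In a compact decomposition with $p$-unbreakable bags and adhesions of
size at most $2p$, every torso has maximum degree at most $2p(p+2)$.
\end{lemma}

\begin{proof}
Let $v\in B=\beta(t)$. As $8p\le2p(p+2)$, we may assume that $|B|>8p$.

For every set $Z$ of at most $p$ vertices, some component $K(Z)$ of $G-Z$ contains all but at
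most $4p$ vertices of $B$. Indeed, starting from $L=Z$, add components of $G-Z$ to $L$ until
$|L\cap B|>2p$, and let $K(Z)$ be the last one added. At most $2p$ vertices of $B$ lie in
$L\setminus K(Z)$, and by unbreakability at most $2p$ lie outside $L$. Each such component
contains more than half of $B$, so $K(Z\cup\{x\})\subseteq K(Z)-x$ whenever $|Z|<p$.

Start with $Z=\{v\}$ and, while $K(Z)$ meets $N(v)$, add to $Z$ a $v$-pivot of $K(Z)$. Each
step decreases $\td_v(K(Z))$, which is initially at most $p-1$. We end with $|Z|\le p$ and a
component $K=K(Z)$ that avoids $N(v)$.

Let $u\in K$ be a neighbour of $v$ in the torso. Then $uv\notin E(G)$, so $u$ and $v$ both lie
in $N(C_t)$, or both lie in $N(C_s)$ for a child $s$ of $t$. In the second case the connected
set $C_s\cup\{u\}$ meets both $K$ and $N(v)$, so $C_s$ meets $Z-v$. This happens for at most
$p-1$ children, because the sets $C_s$ are disjoint. Thus $p$ adhesions cover all torso
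neighbours of $v$ in $K$, and $v$ has degree at most $p\cdot2p+4p$.
\end{proof}

\begin{theorem}\label{thm:structure}
If $\ntd(G)<p$, then $G$ has a $(2p,\,2p(p+2),\,4p^2)$-decomposition. Conversely, if $G$ has
an $(a,b,c)$-decomposition, then $\ntd(G)\le b(c+1)$.
\end{theorem}

\begin{proof}
($\Rightarrow$) We build a fair decomposition with adhesions of size at most $2p$. At a node
$t$, take $B$ from Lemma~\ref{lem:bag} with $H=G[C_t\cup N(C_t)]$ and $S=N(C_t)\cup\{x_t\}$,
and let $X_t=B\cap C_t$. Then $\beta(t)=B$ is $p$-unbreakable, and $|N(C_s)|\le2p$ for every
child $s$. Lemma~\ref{lem:degree} bounds the degrees and Lemma~\ref{lem:fair} bounds the
diameters.

\smallskip
($\Leftarrow$) Fix $v$ and root the decomposition at a node whose bag contains $v$. For a
node $t$ with $v\in\beta(t)$, let $Z_t$ be the set of neighbours of $v$ in the torso at $t$,
and let $V_t$ be the set of vertices other than $v$ that occur only in bags of $T_t$.
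Suppose that a component $K$ of $V_t\setminus Z_t$ contains a neighbour $u$ of $v$. Then
$u\notin\beta(t)$, so $u\in V_s$ for a child $s$ with $v\in\beta(s)$. As
$N(V_s)\subseteq\beta(s)\cap\beta(t)\subseteq Z_t\cup\{v\}$, we get $K\subseteq V_s$.
Therefore $\td_v(V_t)\le b+\max_s\td_v(V_s)$, where the maximum is over these children and is
$0$ if there are none. This recursion has at most $c+1$ levels, and $V_t=V(G)-v$ at the root.
\end{proof}

Lemma~\ref{lem:fan} allows $p=(k-1)^2+1$, and Lemma~\ref{lem:model} allows $k'=2^{b(c+1)}$.
This proves Theorem~\ref{thm:main} apart from the running time.

\section{Implementation}\label{sec:implem}

To reach linear time, we run the queue on the nodes of a precomputed decomposition, where
the counterpart of a pivot can be read from a table. We work in the word RAM model. After
linear preprocessing of a rooted tree, lowest common ancestors can be found in constant
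time~\cite{HT}. We also use the following theorem, which holds for all graphs.

\begin{theorem}[Korhonen~\cite{Klean}]\label{thm:korhonen}
Given $G$ and $p$, one can compute in time $p^{O(p^2)}n+O(m)$ a tree decomposition with
adhesions of size at most $p$ such that, for each bag, every separation of order at most $p$
has a side containing at most $p$ vertices of that bag.
\end{theorem}

\subsection{Compactness and marks}

The next lemma is a standard preprocessing step. We give the proof for the sake of the
running time.

\begin{lemma}\label{lem:compact}
A tree decomposition with adhesions of size at most $a$ can be turned into a compact one with
the same bound on adhesions, and with each new bag contained in an old bag. This takes time
$O(a^2n+m)$ plus time linear in the size of the given decomposition.
\end{lemma}

\begin{proof}
Root the given tree. Let $Y_t$ be the set of vertices whose highest bag is at $t$, and let
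$V_t=\bigcup_{s\in T_t}Y_s$. Define a compact decomposition by the following rule: given $C$,
take the lowest $t$ with $C\subseteq V_t$, and choose $X=C\cap Y_t$. This set is nonempty
because $C$ is connected. By induction $C$ is a component of $V_t$, so $N(C)$ lies in the old
adhesion above $t$, and $X\cup N(C)$ lies in the old bag at $t$.

To compute these sets, visit the old nodes bottom-up. At $t$, for each component $X$ of $Y_t$
in the current graph, record its neighbourhood, make that neighbourhood a clique (keeping
parallel edges), and delete $X$. Two remaining vertices are adjacent exactly when $G$ joins
them by a path whose interior has been deleted. So we record precisely the pairs $(X,N(C))$
above, and the parent of such a pair is the first later pair whose set $X$ meets $N(C)$. At
most $a^2n$ edges are added in total.
\end{proof}

Fix a compact decomposition $(T,\beta)$ with adhesions of size at most $a$, where $a\ge1$.
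The set $M_v$ of \emph{marks} of $v$ consists of $t(v)$ and of all nodes $t$ such that
$v\in N(C_t)$ and no child $s$ of $t$ has $N(v)\cap C_t\subseteq C_s$. The bag of every mark
of $v$ contains $v$. Moreover:
\begin{enumerate}[label=(M\arabic*)]
\item\label{m:edge} If $uv\in E(G)$, then $M_u\cap M_v$ contains the lower of $t(u)$ and
$t(v)$.
\item\label{m:top} If $v\in N(C_s)$, then the lowest node $y$ with
$N(v)\cap C_s\subseteq C_y$ is a mark of $v$ in $T_s$, and $M_v\cap T_s\subseteq T_y$. We
denote it by $y(v,s)$. If $t(v)\in T_s$, then $y(v,s):=t(v)$ has the same two properties.
\item\label{m:cross} Consequently, $M_v$ meets both $T_s$ and $T-T_s$ if and only if
$v\in N(C_s)$.
\end{enumerate}

\begin{lemma}\label{lem:marks}
A branch of $T$ contains at most $h:=(a+1)^{\ntd(G)}$ marks of $v$.
\end{lemma}

\begin{proof}
Let $C_1\subset\dots\subset C_q$ be the sets $C_t$ of the marks $t\ne t(v)$ on the branch,
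and assume $q\ge1$. Each $C_i$ contains a neighbour $u_i$ of $v$ outside $C_{i-1}$, where
$C_0=\varnothing$. We build a $v$-model of a tree $Q$ on $\{1,\dots,q\}$ with sets
$P_i\subseteq C_i$. Let $P_1=\{u_1\}$. For $i>1$, take a shortest path in $C_i$ from $u_i$ to
$P_1\cup\dots\cup P_{i-1}$, say ending in $P_j$. Let $P_i$ be this path without its last
vertex, and join $i$ to $j$ in $Q$.

The path starts outside $C_j$ and ends in $C_j$, so $P_i$ meets $N(C_j)$. Since the sets $P_i$
are disjoint, each $j$ is chosen at most $a$ times. Thus $Q$ has maximum degree at most
$a+1$, and $q<h$ by Lemma~\ref{lem:model}.
\end{proof}

\subsection{Running the queue on a tree}

\begin{lemma}\label{lem:reorder}
From $(T,\beta)$ one can compute, in time $(a+1)^{O(1)}n+O(m)$, a tree decomposition
$(T^*,\beta^*)$ on the same nodes in which adhesions have size at most $2a$ and each vertex
occupies a subtree of diameter at most $8ah$. Each bag gains at most $2a$ vertices, and the
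maximum degree of each torso grows by at most $6a$.
\end{lemma}

\begin{proof}
A \emph{region} is a subtree $D$ of the form $T_s$ or $T_s-T_{s'}$, where $s'$ is a proper
descendant of $s$. A vertex $v$ is \emph{active} in $D$ if $M_v$ meets both $D$ and $T-D$.
By~\ref{m:cross}, the set $A(D)$ of active vertices lies in $N(C_s)\cup N(C_{s'})$ (omit
$s'$ if $D=T_s$), so $|A(D)|\le2a$. In a decreasing sequence of regions, those in which $v$ is
active are consecutive.

\subparagraph{Construction.}
Starting with $D=T$, we choose a node $z\in D$ and recurse on the components of $D-z$. The
nodes chosen in these components become the children of $z$ in $T^*$. If $A(D)$ is empty,
choose $z=s$. Otherwise let $v$ be the oldest vertex of $A(D)$ and let $y=y(v,s)$. As $M_v$
meets $D$, \ref{m:top} gives $y\in D$. Choose
\[
z=\begin{cases}
y&\text{if }D=T_s,\\
\text{the lowest common ancestor of $y$ and $s'$}&\text{if }D=T_s-T_{s'}.
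\end{cases}
\]
In the second case $z$ lies on the path from $s$ to the parent of $s'$. So the components of
$D-z$ are always regions, and all but at most two of them equal $T_r$ for a child $r$ of $z$
in $T$. Finally, put each vertex $v$ in the bags of the smallest subtree of $T^*$ containing
$M_v$. By~\ref{m:edge}, this is a tree decomposition.

\subparagraph{Adhesions, bags and torsos.}
Let $z$ be chosen in $D$. Then $T^*_z$ has the same nodes as $D$, so the new adhesion above
$z$ is $A(D)$. If $v\in\beta^*(z)\setminus A(D)$, then $M_v$ lies in $D$ but in no single
component of $D-z$, so $v\in\beta(z)$. Hence the bag gains at most $2a$ vertices.

Suppose that an edge $uv$ of $G[\beta^*(z)]$ lies in no new adhesion. Then no other new bag
contains both its ends, so $z\in M_u\cap M_v$ by~\ref{m:edge}, and $uv$ is in the old torso.
Each new adhesion $A(T_r)=N(C_r)$ is a clique of the old torso. So all additional torso edges
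lie in at most three adhesions, each of size at most $2a$.

\subparagraph{Diameter.}
Follow a branch of $T^*$ through the regions in which $v$ is the oldest vertex, and track the
mark $y$. If $z\ne y$, then $y\in T_r$ for a child $r$ of $z$ with $s'\notin T_r$.
By~\ref{m:top}, $T_r$ is the only component of $D-z$ in which $v$ is active, and the node
chosen there is $y$. If $z=y$, then $v$ is not active in the component above $y$, and in any
component where it is active $y$ is replaced by a proper descendant. So the successive values
of $y$ lie on one branch of $T$, and each occurs at most twice. By Lemma~\ref{lem:marks}, $v$
is the oldest at most $2h$ times. By Observation~\ref{obs:queue}, every vertex lies in at
most $4ah$ adhesions on a branch of $T^*$, which gives the bound $8ah$.

\subparagraph{Running time.}
Tabulate $y(v,s)$ for $v\in N(C_s)$ bottom-up. It equals $y(v,r)$ if $v$ has no neighbour in
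$X_s$ and $r$ is the only child of $s$ with $v\in N(C_r)$, and it equals $s$ otherwise. We
have $A(T_s)=N(C_s)$, and a vertex $v\in N(C_s)\cup N(C_{s'})$ is active in $T_s-T_{s'}$
exactly when $y(v,s)\notin T_{s'}$. Store a region as $s$, $s'$ and the list $A(D)$ sorted by
age. Each of the at most $n$ regions then costs $(a+1)^{O(1)}$ operations and ancestor
queries, plus one scan of the children of $z$ in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the running time remains. Let $p=(k-1)^2+1$. In the compact decomposition built for
Theorem~\ref{thm:structure}, every edge of $G$ has an end $u$ such that the edge is in the
torso at $t(u)$. Hence $m\le2p(p+2)n$. Theorem~\ref{thm:korhonen} and Lemma~\ref{lem:compact}
give a compact decomposition with $p$-unbreakable bags and adhesions of size at most $p$, and
Lemma~\ref{lem:degree} bounds its torso degrees. Lemma~\ref{lem:reorder} turns it into a
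$(2p,\,2p(p+5),\,8(p+1)^p)$-decomposition. The total time is $k^{O(k^4)}n$.
\end{proof}

\section{Corollaries}\label{sec:coro}

Both algorithms below start in the same way. An algorithm of Korhonen~\cite{Ktw} runs in time
$2^{O(k)}n$ and either returns a tree decomposition of width at most $2k+1$ or reports that
$\tw(G)>k$. In the second case $\tbw(G)>k$ by Theorem~\ref{thm:tbw}. By the same theorem,
$\tbw(G)\le k$ implies $\ntd(G)\le2k$.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply Lemmas~\ref{lem:compact} and~\ref{lem:reorder} with $a=2k+2$; their running times do
not depend on $\ntd(G)$. The resulting bags have size at most $3a$. If $\tbw(G)\le k$, then
each vertex occupies a subtree of diameter at most $c=8a(a+1)^{2k}$, so the associated
tree-layout has bandwidth at most $g(k):=3a(c+1)=k^{O(k)}$. Compute this layout and its
bandwidth. Return it if the bound holds, and report $\tbw(G)>k$ otherwise. The total time is
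$2^{O(k)}n$.
\end{proof}

Jacob, Lochet and Paul~\cite{JLP} asked whether bandwidth $k^{O(1)}$ can be achieved in FPT
time. The construction of Section~\ref{sec:easy} does this.

\begin{theorem}\label{thm:poly}
Given $G$ and $k$, one can in time $f(k)\cdot n^{O(1)}$ either find a tree-layout of bandwidth
at most $32k(k+1)$ or conclude that $\tbw(G)>k$.
\end{theorem}

\begin{proof}
For $j\ge1$, we have $\td_v(C)\le j$ if and only if every component $K$ of $C$ has a vertex
$x$ with $\td_v(K-x)\le j-1$. So for each fixed $j$ this is a monadic second-order property of
$v$ and $C$. By Courcelle's theorem~\cite{Courcelle}, such a property can be tested in linear
time given a tree decomposition of bounded width. We may therefore test whether
$\ntd(G)\le2k$, reject if not, and otherwise find any pivot in time $f(k)\cdot n^{O(1)}$. Now
run the construction of Theorem~\ref{thm:tbw} with $p=2k+2$, taking each set $Z$ among the
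bags of the computed decomposition. The bandwidth is at most $8(2k+2)\cdot2k$.
\end{proof}

Our polynomial bounds and our linear running times come from two different choices of pivot,
and we have not obtained both at once.

\begin{opquestion}
Can the algorithm of Theorem~\ref{thm:poly} be made to run in time $f(k)\cdot n$?
\end{opquestion}

\end{document}
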